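\documentclass[11pt,a4paper]{article}
\usepackage[left=20mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\D}{D}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\hd}{\hat\delta}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

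\title{Commuting variational symmetries and Lagrangian multiforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth Lagrangian in any number $p$ of independent variables, together with any number of identically commuting variational symmetries, extends to a Lagrangian multiform. No rank, autonomy or polynomiality assumption is needed. If all prolongations of the Euler-Lagrange (EL) equations have maximal rank, it is enough that the symmetries commute on the equations of motion. In this case we also prove the converse, and show that the multiform is unique up to exact forms and double zeros. Commutativity on the equations of motion suffices for every Lagrangian when $p=1$, and for each $p\geq2$ we give a gauge theory for which it does not.
\end{abstract}

\section{Introduction}

Lagrangian multiforms were introduced in \cite{LN} so that a whole hierarchy of compatible equations could be derived from one variational principle. A Lagrangian in $p$ independent variables is replaced by a $p$-form $\sL$ on a space of higher dimension, and the action
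\begin{equation}
S[u;\Sigma]=\int_\Sigma\sL
\end{equation}
is required to be critical for all $p$-dimensional surfaces $\Sigma$ at once. This gives the multiform EL equations $\delta\sd\sL=0$ \cite{SV,SNC}. One also asks for the closure relation, which says that $\sd\sL=0$ on these equations.

Following an observation of Suris \cite{Suris}, Sleigh, Nijhoff and Caudrelier \cite[Theorem 3.1]{SNC} proved that a Lagrangian of maximal rank and \emph{one} variational symmetry give a multiform in $p+1$ dimensions. They gave an argument for several commuting symmetries in the autonomous polynomial case. They left open the non-autonomous, non-polynomial case, and also the question of when a multiform comes from variational symmetries.

The closest other results concern $p=1$ and $p=2$. Petrera and Suris \cite{PS} treat non-degenerate first order Lagrangians in mechanics, with symmetries that commute on the equations of motion. Petrera and Vermeeren \cite{PV} treat autonomous scalar evolutionary hierarchies in $1+1$ dimensions, given a Lagrangian of a prescribed shape for every flow, and they record the conjecture that higher-dimensional hierarchies have a similar description. In both papers the form is closed up to constants. Non-commuting flows are studied for 1-forms and 2-forms in \cite{CNSV}, a 3-form for the KP hierarchy is constructed in \cite{KP}, and Yanagida \cite{Yan} has recently described the multiform of the potential mKdV hierarchy in terms of horizontal cohomology.

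We prove three results, for arbitrary $p$ and any number of flows.
\begin{itemize}
\item Identically commuting variational symmetries of \emph{any} smooth Lagrangian give a multiform (Theorem \ref{thmA}). This settles the first problem of \cite{SNC}.
\item For normal equations, meaning that all prolongations have maximal rank, the flows need only commute on the equations of motion. Moreover we classify all multiforms for such a system, which gives the converse and uniqueness (Theorem \ref{thmB} and Corollary \ref{cor}).
\item Normality is unnecessary for existence when $p=1$, but it cannot be weakened to maximal rank for any $p\geq2$ (Theorem \ref{thmC}).
\end{itemize}
The two notions of commutativity already differ for the sine-Gordon equation, which we treat in Section \ref{secSG}.

The tools come from the cohomological theory of differential equations. We use descent equations, as in local BRST cohomology \cite{BBH} and in the theory of homotopy momentum maps \cite{CFRZ,Blo}. The forms in Lemma \ref{lemTheta} are analogues, below top degree, of Druzhkov's internal Lagrangians \cite{Dru}, and we extend them off the equations of motion as he does (see also \cite{Kha}). Lemma \ref{lemTwo} is a version of Vinogradov's two-line theorem \cite{Vin}.

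Section \ref{secPre} fixes the setting. Section \ref{secMain} contains the main results and the examples. The exactness lemmas that we need are proved in Appendix \ref{app}.

\section{Variational symmetries, flows and multiforms}\label{secPre}

The independent variables are $x=(x_1,\ldots,x_p)$ and $t=(t_1,\ldots,t_l)$, with $p,l\geq1$, and the dependent variables are $u=(u^1,\ldots,u^q)$. A multi-index $J$ counts $x$-derivatives and a multi-index $K$ counts $t$-derivatives. We write $Ji$ for $J$ with its $i$th entry increased by one, and $\D_J$ for the total derivative given by $J$. Let $\cB$ be the algebra of smooth functions of $x$, $t$ and finitely many $u^\alpha_{JK}$, defined for all real values of their arguments. Let $\cA\subset\cB$ consist of the functions that contain no $t$-derivatives of $u$. The operators
\[
\Div B=\sum_{i=1}^p\D_{x_i}B_i,\qquad
\E_\alpha=\sum_J(-1)^{|J|}\D_J\frac{\partial}{\partial u^\alpha_J},\qquad
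\pr\bv_Q=\sum_{\alpha,J}\D_JQ^\alpha\frac{\partial}{\partial u^\alpha_J}
\]
refer to $x$ only. We put $\nu=\sd x_1\wedge\ldots\wedge\sd x_p$.

\subsection{Flows and their equations}

We consider systems
\begin{equation}\label{sys}
\Delta_\mu=0\quad(\mu=1,\ldots,m),\qquad R_a:=u_{t_a}-Q_a=0\quad(a=1,\ldots,l),
\end{equation}
where $\Delta_\mu\in\cA$ is independent of $t$ and $Q_a\in\cA^q$. Let $\cI\subset\cA$ be the ideal generated by the $\D_J\Delta_\mu$. Let $\cJ\subset\cB$ be the ideal generated by the $\Delta_\mu$, the $R^\alpha_a$ and all their total derivatives with respect to $x$ and $t$. A relation holds \emph{on the equations of motion} if it holds modulo $\cJ$. A \textbf{double zero} is a function $f\in\cJ$ with all $\partial f/\partial u^\alpha_{JK}\in\cJ$. Similarly, $\cI^{(2)}$ is the set of $f\in\cI$ with all $\partial f/\partial u^\alpha_J\in\cI$. It contains $\cI^2$.

We say that $\Delta$ has \textbf{maximal rank} if its Jacobian matrix with respect to the $u^\alpha_J$ has independent rows wherever $\Delta=0$. We call $\Delta$ \textbf{normal} if the prolonged system $(\D_J\Delta_\mu)_{|J|\leq n}$ has maximal rank for every $n$. For instance, $\Delta$ is normal if it consists of one equation for each $u^\alpha$, solved for a derivative of $u^\alpha$ that is its leading term in some fixed ranking, because the Jacobians are then triangular. This covers evolution systems and the sine-Gordon and KP equations.

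On $\cA$ we define
\begin{equation}
\nabla_a=\frac{\partial}{\partial t_a}+\pr\bv_{Q_a},\qquad F_{ab}=\nabla_aQ_b-\nabla_bQ_a .
\end{equation}
The $\nabla_a$ commute with the $\D_{x_i}$, and $[\nabla_a,\nabla_b]=\pr\bv_{F_{ab}}$. The flows \textbf{commute identically} if all $F_{ab}$ are zero. The system \eqref{sys} is \textbf{consistent} if all $\nabla_a\Delta_\mu$ and all $F^\alpha_{ab}$ lie in $\cI$. In words, the $Q_a$ are symmetries of $\Delta=0$ that commute on $\Delta=0$.

We eliminate $t$-derivatives with the substitution $\sigma:\cB\to\cA$ given by $u_{JK}\mapsto\D_J\nabla_1^{k_1}\cdots\nabla_l^{k_l}u$. For a consistent system and $f\in\cB$,
\begin{equation}\label{sigma}
\sigma\D_{x_i}f=\D_{x_i}\sigma f,\qquad \sigma\D_{t_a}f-\nabla_a\sigma f\in\cI,\qquad \sigma\cJ\subset\cI,\qquad f-\sigma f\in\cJ .
\end{equation}
The first two relations hold for $f=u^\alpha_{JK}$, since the $\nabla_a$ preserve $\cI$ and commute modulo $\cI$. They extend to all $f$ by the chain rule, and they imply the third. The fourth holds for $f=u^\alpha_{JK}$ because $\D_{t_a}g-\nabla_ag=\pr\bv_{R_a}(g)\in\cJ$ for $g\in\cA$. It extends to all $f$ by Hadamard's lemma.

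\subsection{Variational symmetries}

A characteristic $Q\in\cA^q$ is a \textbf{variational symmetry} of $\LL\in\cA$ if $\pr\bv_Q(\LL)=\Div B$ for some $B\in\cA^p$. We use three facts from \cite[Sections 5.3 and 5.4]{Olver}.
\begin{itemize}
\item For any $Q$, the expressions $\pr\bv_Q(\LL)$ and $Q\cdot\E(\LL)$ differ by a divergence.
\item If $Q$ is a variational symmetry, then $\pr\bv_Q(\E(\LL))=-\D_Q^*(\E(\LL))$, where $\D_Q^*$ is the adjoint of the Fr\'echet derivative of $Q$. Hence $Q$ is a symmetry of $\E(\LL)=0$.
\item (Algebraic Poincar\'e lemma.) Let $\sd_x=\sum_i\sd x_i\wedge\D_{x_i}$ act on forms in the $\sd x_i$ with coefficients in $\cA$. A $\sd_x$-closed $r$-form is $\sd_x$-exact if $0<r<p$, and is a function of $t$ alone if $r=0$. The variables $t$ enter the homotopy formula as smooth parameters.
\end{itemize}

\subsection{Multiforms}

Let $\tilde\Omega$ be the exterior algebra over $\cB$ generated by the $\sd x_i$, the $\sd t_a$ and the contact forms $\delta u^\alpha_{JK}$. Its exterior derivative is $\bd=\sd+\delta$, with anticommuting horizontal and vertical parts. Let $h$ be the map that sets all contact forms to zero, so that $h\bd=\sd h$.

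A horizontal $p$-form $\sL$ is a \textbf{multiform for} \eqref{sys} if all coefficients of $\sd\sL$ are double zeros. Equivalently, $\sd\sL=0$ and $\delta\sd\sL=0$ on the equations of motion. Its \textbf{leading coefficient} $\LL_{(1\ldots p)}$ is the coefficient of $\nu$. We call $\sL$ \textbf{complete} if every solution of $\delta\sd\sL=0$ solves \eqref{sys}. A complete multiform is thus a Lagrangian multiform in the sense of \cite{SNC} whose multiform EL equations are equivalent to \eqref{sys}. We call $\sL$ \textbf{trivial} if it is the sum of a $\sd$-exact form and a form whose coefficients are double zeros.

\begin{lemma}\label{lemComplete}
Let $\sL$ be a multiform for \eqref{sys}.
\begin{enumerate}
\item[(i)] Suppose that $\Delta=\E(\LL)$ has maximal rank and that, for each $a$, the coefficient of $\sd t_a\wedge\nu$ in $\sd\sL$ is
\begin{equation}\label{coef}
R_a\cdot\E(\LL)+Z_a\qquad\text{with }Z_a\in\cI^{(2)}.
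\end{equation}
Then $\sL$ is complete.
\item[(ii)] In all cases, $\sL$ can be made complete by adding a double zero to one non-leading coefficient.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ solve $\delta\sd\sL=0$. Differentiating \eqref{coef} with respect to $u_{t_a}$ gives $\E(\LL)=0$, so all of $\cI$ vanishes on $u$. Differentiating with respect to the $u^\alpha_J$ then gives $R_a\cdot\partial\E(\LL)/\partial u^\alpha_J=0$, so $R_a=0$. This is the argument of \cite{SNC}.

(ii) List the components of $\Delta$ and of all the $R_a$ as $g_1,g_2,\ldots$, and let $N$ exceed the order of $\sd\sL$. Add $\sum_jg_j\D_{x_1}^{N+2j}(R^1_1)\,\sd t_1\wedge\sd x_2\wedge\ldots\wedge\sd x_p$ to $\sL$. The derivative of the new coefficient of $\sd t_1\wedge\nu$ in $\sd\sL$ with respect to the jet variable $\D_{x_1}^{N+2j+1}u^1_{t_1}$ is $-g_j$.
\end{proof}

Applying (ii) to $\sL=0$ shows that every system \eqref{sys} has a complete but trivial multiform. The substantive question is therefore whether a \emph{given} Lagrangian is the leading coefficient of a multiform.

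Let $\tilde\cK\subset\tilde\Omega$ be the ideal generated by $\cJ$ and by all products of two contact forms.

\begin{lemma}\label{lemTheta}
A horizontal $p$-form $\sL$ is a multiform for \eqref{sys} if and only if $\sL=h\Theta$ for some $p$-form $\Theta\in\tilde\Omega$ with $\bd\Theta\in\tilde\cK$.
\end{lemma}

\begin{proof}
Write $\Theta=\sL+\gamma+\ldots$ in order of contact degree. Then $\bd\Theta\in\tilde\cK$ says that $\sd\sL$ and $\delta\sL+\sd\gamma$ vanish modulo $\cJ$. Applying $\sd$ to the latter shows that $\delta\sd\sL$ does too. Conversely, if $\sL$ is a multiform then $\delta\sL$ is $\sd$-closed modulo $\cJ$, and it has horizontal degree $p<p+l$. Lemma \ref{lemKoszul}, with $V=\cB/\cJ$, provides $\gamma$.
\end{proof}

\subsection{Forms adapted to the flows}

Let $\Omega\subset\tilde\Omega$ be the algebra of forms in the variables $x$, $t$ and $u^\alpha_J$ only. It is freely generated over $\cA$ by the $\sd x_i$, the $\sd t_a$ and
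\begin{equation}\label{theta}
\theta^\alpha_J=\bd u^\alpha_J-\sum_iu^\alpha_{Ji}\,\sd x_i-\sum_a\D_JQ^\alpha_a\,\sd t_a=\delta u^\alpha_J+\sum_a\D_JR^\alpha_a\,\sd t_a .
\end{equation}
A form has \textbf{type} $(r,s,k)$ if it has degree $r$ in the $\sd x_i$, degree $s$ in the $\theta^\alpha_J$ and degree $k$ in the $\sd t_a$. We call $k$ the $t$-degree. For $f\in\cA$ put $\hd f=\sum(\partial f/\partial u^\alpha_J)\,\theta^\alpha_J$. A direct calculation gives
\begin{equation}
\begin{split}
\bd f&=\sum_i\D_{x_i}f\,\sd x_i+\hd f+\sum_a\nabla_af\,\sd t_a,\\
\bd\theta^\alpha_J&=\sum_i\sd x_i\wedge\theta^\alpha_{Ji}+\sum_a\sd t_a\wedge\hd(\D_JQ^\alpha_a)-\sum_{a<b}\D_JF^\alpha_{ab}\,\sd t_a\wedge\sd t_b .
\end{split}
\end{equation}
Hence on $\Omega$ we have
\begin{equation}
\bd=\sd_x+\hd+\nabla+\Phi,
\end{equation}
where the four terms change the type by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(0,-1,2)$. Here $\nabla=\sum_a\sd t_a\wedge\nabla_a$, with $\nabla_a\theta^\alpha_J=\hd(\D_JQ^\alpha_a)$, and $\Phi$ is linear in the $\D_JF^\alpha_{ab}$. Splitting $\bd^2=0$ by type shows that $\sd_x$, $\hd$ and $\nabla$ anticommute pairwise, that $\sd_x^2=\hd^2=0$, and that $\nabla^2=0$ if $\Phi=0$. For any $\LL\in\cA$, integration by parts gives a form $\gamma_0$ of type $(p-1,1,0)$ with
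\begin{equation}\label{first}
\hd(\LL\nu)+\sd_x\gamma_0=\E(\LL)\cdot\theta\wedge\nu .
\end{equation}

Let $\cC^2\subset\Omega$ be spanned by the types with $s\geq2$, and put $\cK=\cC^2+\cI\Omega$. By \eqref{theta}, $\cK\subset\tilde\cK$. The substitution $\sigma$ acts on forms as a pull-back $\tilde\Omega\to\Omega$, which commutes with $\bd$, and
\begin{equation}\label{sigmacontact}
\sigma(\delta u^\alpha_{JK})=\hd(\sigma u^\alpha_{JK})+\sum_a\big(\nabla_a\sigma u^\alpha_{JK}-\sigma\D_{t_a}u^\alpha_{JK}\big)\,\sd t_a .
\end{equation}
For a consistent system, \eqref{sigma} therefore gives $\sigma\tilde\cK\subset\cK$.

For a consistent system we also need the quotient $\bar\Omega$ of $\Omega$ by the ideal generated by $\cI$ and $\bd\cI$. This ideal is also generated by $\cI$ and $\hd\cI$, so $\bar\Omega$ is graded by type. On $\bar\Omega$ we have $\Phi=0$, and hence $\bd$ preserves the image $\bar\cC^2$ of $\cC^2$.

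\section{Commuting variational symmetries as Lagrangian multiforms}\label{secMain}

The multiform of \cite{SNC} for a single symmetry satisfies $\sd\sL=R_1\cdot\E(\LL)\,\sd t_1\wedge\nu$. Our first result combines these multiforms for any number of identically commuting symmetries, with no assumption on the Lagrangian.

\begin{theorem}\label{thmA}
Let $Q_1,\ldots,Q_l$ be identically commuting variational symmetries of $\LL(x,u^{(n)})$. Then there is a horizontal $p$-form $\sL$ with leading coefficient $\LL$ such that
\begin{equation}\label{dLA}
\sd\sL=\sum_aR_a\cdot\E(\LL)\,\sd t_a\wedge\nu+\mathsf W .
\end{equation}
Every term of $\mathsf W$ contains at least two of the $\sd t_a$, and its coefficient is an $\cA$-linear combination of the products $\D_JR^\alpha_a\,\D_{J'}\E_\beta(\LL)$ and $\D_JR^\alpha_a\,\D_{J'}R^\beta_b$. In particular, $\sL$ is a multiform for
\begin{equation}\label{ELsys}
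\E(\LL)=0,\qquad u_{t_a}=Q_a\quad(a=1,\ldots,l).
\end{equation}
It is complete if $\E(\LL)$ has maximal rank. Otherwise it becomes complete after a double zero is added to a non-leading coefficient.
\end{theorem}

\begin{proof}
Take $\Delta=\E(\LL)$. Since $\Phi=0$, the operator $\sd_Q=\sd_x+\nabla$ squares to zero and anticommutes with $\hd$. It preserves $\cI\Omega$, because variational symmetries are symmetries.

We first extend $\Lambda_0=\LL\nu$ to a $\sd_Q$-closed form. We look for $\Lambda_k$ of type $(p-k,0,k)$ with
\begin{equation}\label{descent}
\nabla\Lambda_{k-1}+\sd_x\Lambda_k=0,\qquad k=1,\ldots,p .
\end{equation}
The form $\Lambda_1$ exists because the $Q_a$ are variational symmetries. If \eqref{descent} holds for some $k\geq1$, then
\[
\sd_x\nabla\Lambda_k=-\nabla\sd_x\Lambda_k=\nabla^2\Lambda_{k-1}=0 .
\]
For $k<p$, the algebraic Poincar\'e lemma gives $\Lambda_{k+1}$. For $k=p$, it shows that $\nabla\Lambda_p$ is a form in $t$ alone. This form is closed, so it equals $\nabla b$ for a $p$-form $b$ on $\R^l$. Then $\Lambda=\Lambda_0+\ldots+\Lambda_p-b$ satisfies $\sd_Q\Lambda=0$.

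Next we construct a form $\gamma$, linear in the $\theta^\alpha_J$, such that
\begin{equation}
\varepsilon:=\hd\Lambda+\sd_Q\gamma\in\cI\Omega .
\end{equation}
For any $\gamma$ we have $\sd_Q\varepsilon=0$. Start with $\gamma=\gamma_0$ from \eqref{first}, so that the part of $\varepsilon$ of $t$-degree zero is $\E(\LL)\cdot\theta\wedge\nu$. Suppose that the parts of $t$-degree less than $k$ lie in $\cI\Omega$, where $1\leq k\leq p$. Then the part of type $(p-k,1,k)$ is $\sd_x$-closed modulo $\cI$. By Lemma \ref{lemKoszul} with $V=\cA/\cI$, it equals $-\sd_x\gamma_k$ modulo $\cI$, where $\gamma_k$ has type $(p-k-1,1,k)$ and $\gamma_p=0$. Adding $\gamma_k$ to $\gamma$ completes the inductive step.

Now put $\sL=h(\Lambda+\gamma)$. Since $\bd(\Lambda+\gamma)=\varepsilon+\hd\gamma$, we have
\[
\sd\sL=h\varepsilon+h\hd\gamma .
\]
By \eqref{theta}, $h$ replaces $\theta^\alpha_J$ by $\sum_a\D_JR^\alpha_a\,\sd t_a$. The form $\varepsilon$ is linear in the $\theta^\alpha_J$ with coefficients in $\cI$, and $\hd\gamma$ is quadratic in them. This gives \eqref{dLA}, and shows that the leading coefficient is $\LL$. The statements about completeness follow from Lemma \ref{lemComplete}.
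\end{proof}

If the flows commute only on the equations of motion, then $\nabla^2\neq0$ and the recursion \eqref{descent} breaks down. We shall work in $\bar\Omega$ instead. We also allow $\E(\LL)=0$ to be merely a consequence of $\Delta=0$, as happens for the potential KdV equation and the other hierarchies in \cite{PV}. Put
\[
\cN=\Div(\cA^p)+\cI^{(2)} .
\]
We call $\LL\in\cA$ \textbf{admissible} if $\E_\alpha(\LL)\in\cI$ for all $\alpha$ and $\nabla_a\LL\in\cN$ for all $a$.

\begin{theorem}\label{thmB}
Let \eqref{sys} be consistent, and suppose that $\Delta$ is normal or that $p=1$.
\begin{enumerate}
\item[(i)] If $\sL$ is a multiform for \eqref{sys}, then $\sigma\LL_{(1\ldots p)}$ is admissible.
\item[(ii)] Every admissible $\LL$ is the leading coefficient of a multiform $\sL$ for \eqref{sys} such that the coefficient of $\sd t_a\wedge\nu$ in $\sd\sL$ has the form \eqref{coef}.
\item[(iii)] A multiform for \eqref{sys} is trivial if and only if $\sigma\LL_{(1\ldots p)}\in\cN$.
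\end{enumerate}
Thus multiforms modulo trivial multiforms correspond bijectively to admissible Lagrangians modulo $\cN$.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}\label{lemNull}
Let $f\in\cN$, and let $\gamma$ be a form of type $(p-1,1,0)$ with $\hd(f\nu)+\sd_x\gamma\in\cI\Omega$. Then $f\nu+\gamma\equiv(\sd_x+\hd)\beta$ modulo $\cK$ for some $\beta$ of $t$-degree zero.
\end{lemma}

\begin{proof}
Write $f\nu=\sd_x\beta_0+z\nu$, with $\beta_0$ of type $(p-1,0,0)$ and $z\in\cI^{(2)}$. Since $\hd z\in\cI\Omega$, the form $\gamma-\hd\beta_0$ is $\sd_x$-closed modulo $\cI$. By Lemma \ref{lemKoszul} it equals $\sd_x\beta_1$ modulo $\cI$, where $\beta_1$ has type $(p-2,1,0)$ and is zero if $p=1$. As $\hd\beta_1\in\cC^2$, we may take $\beta=\beta_0+\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) By Lemma \ref{lemTheta}, $\sL=h\tilde\Theta$ with $\bd\tilde\Theta\in\tilde\cK$. Put $\Theta=\sigma\tilde\Theta$, so that $\bd\Theta\in\cK$. By \eqref{sigmacontact}, the part of $\Theta$ of type $(p,0,0)$ is $\LL\nu$, where $\LL=\sigma\LL_{(1\ldots p)}$. We indicate types by superscripts. By \eqref{first},
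\[
(\bd\Theta)^{p,1,0}=\hd(\LL\nu)+\sd_x\Theta^{p-1,1,0}=\E(\LL)\cdot\theta\wedge\nu+\sd_x(\Theta^{p-1,1,0}-\gamma_0).
\]
This vanishes modulo $\cI$, so the last assertion of Lemma \ref{lemKoszul} gives $\E_\alpha(\LL)\in\cI$. Next,
\begin{equation}\label{Za}
(\bd\Theta)^{p,0,1}=\nabla(\LL\nu)+\sd_x\Theta^{p-1,0,1}=\sum_aZ_a\,\sd t_a\wedge\nu,
\end{equation}
where $Z_a\in\cI$ differs from $\nabla_a\LL$ by a divergence. The part of $\bd\bd\Theta=0$ of type $(p,1,1)$ reads
\[
\hd(\bd\Theta)^{p,0,1}+\sd_x(\bd\Theta)^{p-1,1,1}+\nabla(\bd\Theta)^{p,1,0}=0 .
\]
The last two terms lie in $\cI\Omega$. Hence $Z_a\in\cI^{(2)}$, and $\LL$ is admissible.

(ii) Put $\Theta_0=\LL\nu+\gamma_0$. By \eqref{first}, $(\sd_x+\hd)\Theta_0\in\cK$. Applying $\nabla_a$ to \eqref{first} shows that $f=\nabla_a\LL$ and $\gamma=\nabla_a\gamma_0$ satisfy the hypotheses of Lemma \ref{lemNull}. So $\nabla_a\Theta_0\equiv(\sd_x+\hd)\beta_a$ modulo $\cK$ for some $\beta_a$. With $\Theta_1=\sum_a\sd t_a\wedge\beta_a$, the parts of $\bd(\Theta_0+\Theta_1)$ of $t$-degree $0$ and $1$ lie in $\cK$. In $\bar\Omega$ we therefore have
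\[
\bd(\Theta_0+\Theta_1)=\omega+\kappa,
\]
where $\omega\in\bar\cC^2$ and $\kappa$ is a $(p+1)$-form of $t$-degree at least $2$. Since $\bd\kappa=-\bd\omega\in\bar\cC^2$, Lemma \ref{lemDescent} with $k=2$ gives a form $\eta$ of $t$-degree at least $1$ with $\kappa-\bd\eta\in\bar\cC^2$. Lift $\eta$ to a form of $t$-degree at least $1$ in $\Omega$. Then
\[
\bd(\Theta_0+\Theta_1-\eta)\equiv\sum_j\hd f_j\wedge\xi_j\quad\text{modulo }\cK
\]
for finitely many $f_j\in\cI$ and $\xi_j\in\Omega$. The part of $t$-degree zero of the left hand side lies in $\cK$, so we may take the $\xi_j$ to have $t$-degree at least $1$. The form
\[
\Theta=\Theta_0+\Theta_1-\eta-\sum_jf_j\xi_j
\]
satisfies $\bd\Theta\in\cK$, and its part of $t$-degree zero is $\Theta_0$. By Lemma \ref{lemTheta}, $\sL=h\Theta$ is a multiform with leading coefficient $\LL$. Only the types $(p,1,0)$ and $(p,0,1)$ contribute to the coefficient of $\sd t_a\wedge\nu$ in $h\bd\Theta$. The first contributes $R_a\cdot\E(\LL)$, by \eqref{first}. The second contributes an element of $\cI^{(2)}$, by the argument following \eqref{Za}.

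(iii) By \eqref{sigma} and the chain rule, $\sigma$ maps divergences to divergences and double zeros into $\cI^{(2)}$. This proves the ``only if'' part.

Conversely, keep the notation of (i) and suppose that $\LL\in\cN$. Lemma \ref{lemNull} applies to $f=\LL$ and $\gamma=\Theta^{p-1,1,0}$. Hence in $\bar\Omega$ we have $\Theta=\bd\beta+\rho+\kappa$, where $\rho\in\bar\cC^2$ and $\kappa$ is a $p$-form of $t$-degree at least $1$. Then $\bd\kappa\in\bar\cC^2$, so by Lemma \ref{lemDescent} with $k=1$ the image of $\Theta$ in $\bar\Omega$ is exact modulo $\bar\cC^2$. By \eqref{sigma}, $\tilde\Theta-\Theta$ lies in the ideal generated by $\cJ$ and $\bd\cJ$. Using $\bd f\wedge\xi=\bd(f\xi)-f\,\bd\xi$ for $f\in\cJ$, we conclude that
\[
\tilde\Theta=\bd\psi+\lambda\qquad\text{with }\psi\in\tilde\Omega,\quad\lambda\in\tilde\cK .
\]
The parts $\lambda^0$ and $\lambda^1$ of $\lambda$ of contact degree $0$ and $1$ vanish modulo $\cJ$. So does $\delta\lambda^0+\sd\lambda^1$, because $\bd\lambda=\bd\tilde\Theta\in\tilde\cK$. Hence the coefficients of $\lambda^0$ are double zeros, and $\sL=\sd(h\psi)+\lambda^0$ is trivial.
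\end{proof}

For $\Delta=\E(\LL)$ we obtain an equivalence between multiforms and variational symmetries.

\begin{corollary}\label{cor}
Let $\LL(x,u^{(n)})$ have normal EL equations, and let $Q_1,\ldots,Q_l$ be symmetries of $\E(\LL)=0$ that commute on $\E(\LL)=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\LL$ is the leading coefficient of a complete multiform for \eqref{ELsys}.
\item[(b)] Each $Q_a$ agrees modulo $\cI$ with a variational symmetry of $\LL$.
\end{enumerate}
The multiform is unique up to a trivial multiform. If $p=1$, then uniqueness and the implication from (b) to (a) hold for every $\LL$.
\end{corollary}

\begin{proof}
Suppose that $Q_a-S_a$ is a variational symmetry, with all $S^\alpha_a\in\cI$. Then $\nabla_a\LL$ equals $S_a\cdot\E(\LL)\in\cI^2$ up to a divergence, so $\LL$ is admissible. Theorem \ref{thmB}(ii) and Lemma \ref{lemComplete} give (a).

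Conversely, assume (a). By Theorem \ref{thmB}(i) and Lemma \ref{lemTwo}(i), $\pr\bv_{Q_a}(\LL)$ equals $\sum g^\alpha_J\D_J\E_\alpha(\LL)$ up to a divergence, with $g^\alpha_J\in\cI$. Put $S^\alpha_a=\sum_J(-1)^{|J|}\D_Jg^\alpha_J\in\cI$. Integration by parts shows that $Q_a-S_a$ is a variational symmetry. Uniqueness follows from Theorem \ref{thmB}(iii).
\end{proof}

\begin{remark}[Infinite hierarchies]
Suppose that $\LL$ and the $Q_a$ do not depend explicitly on $t$. Both constructions can then be carried out with $t$-independent coefficients until the step in which a closed form is integrated with respect to $t$. That form is $\sum_A\sd t_A\wedge\zeta_A$, where $A$ runs over sets of at least two indices, $\sd t_A$ is the ordered product, and each $\zeta_A$ is a closed form in $x$ and the $u^\alpha_J$. We may take the primitive $\sum_At_{\min A}\,\sd t_{A\setminus\{\min A\}}\wedge\zeta_A$. Every step then determines the coefficient of $\sd t_A$ from the flows with $a\leq\max A$, so adding a flow leaves the earlier coefficients unchanged. Hence the existence of a multiform, and its completeness in the case of maximal rank with $\Delta=\E(\LL)$, extend to an infinite sequence of flows.
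\end{remark}

\begin{remark}[Non-commuting flows]
Let $\xi\mapsto Q(\xi)$ be a linear map from the Lie algebra of a Lie group $G$ to $t$-independent variational symmetries, with
\[
\pr\bv_{Q(\xi)}Q(\eta)-\pr\bv_{Q(\eta)}Q(\xi)=Q([\xi,\eta])
\]
identically or modulo $\cI$. In a chart $\R^l$ of $G$, write $g^{-1}\sd g=\sum_a\mu_a(t)\,\sd t_a$ and put $Q_a=Q(\mu_a(t))$. The Maurer-Cartan equation gives $F_{ab}=0$, identically or modulo $\cI$ respectively. Our theorems therefore give multiforms of any degree on charts of Lie groups, which is the setting of \cite{CNSV}.
\end{remark}

\subsection{The sine-Gordon multiform with both mKdV flows}\label{secSG}

Here we write $(x,y,s,t)$ for $(x_1,x_2,t_1,t_2)$. The Lagrangian $\LL_{(xy)}=\frac12u_xu_y-\cos u$ has $\E(\LL_{(xy)})=-\Delta$, where $\Delta=u_{xy}-\sin u$. It has the variational symmetries
\[
Q_1=u_{xxx}+\tfrac12u_x^3,\qquad Q_2=u_{yyy}+\tfrac12u_y^3 .
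\]
The multiform for $Q_1$ alone is given in \cite{Suris,SNC}. The commutator
\[
F_{12}=9u_{xy}(u_xu_{xyy}-u_yu_{xxy})=9u_{xy}(u_x\D_y\Delta-u_y\D_x\Delta)
\]
is non-zero but lies in $\cI$. By Corollary \ref{cor} there is a multiform containing both flows, unique up to a trivial one. Writing $\LL_{(ij)}$ for the coefficient of $\sd i\wedge\sd j$, a representative is given by $\LL_{(xy)}$ and
\begin{align*}
\LL_{(xs)}&=\tfrac12u_xu_s+\tfrac12u_{xx}^2-\tfrac18u_x^4,&
\LL_{(ys)}&=-\tfrac12u_yu_s+u_{xx}\Delta+\tfrac12u_x^2\cos u,\\
\LL_{(ty)}&=\tfrac12u_yu_t+\tfrac12u_{yy}^2-\tfrac18u_y^4,&
\LL_{(tx)}&=-\tfrac12u_xu_t+u_{yy}\Delta+\tfrac12u_y^2\cos u,
\end{align*}
\[
\LL_{(st)}=\tfrac12u_su_t-u_{xx}u_{xt}-u_{yy}u_{ys}-u_xu_y+\big(u_{xx}u_{yy}-\tfrac14u_x^2u_y^2-1\big)\cos u+\tfrac12\big(u_x^2u_{yy}+u_y^2u_{xx}\big)\sin u .
\]
To check this, put
\[
P_1=u_{xx}\cos u+\tfrac12u_x^2\sin u,\quad P_2=u_{yy}\cos u+\tfrac12u_y^2\sin u,\quad N=u_x-u_{xx}u_y\sin u+\tfrac12u_x^2u_y\cos u .
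\]
On the equations of motion, $u_{ys}=P_1$, $u_{xt}=P_2$ and $u_{yys}=N$. Two coefficients of $\sd\sL$ are the double zeros
\begin{align*}
\D_s\LL_{(xy)}+\D_x\LL_{(ys)}-\D_y\LL_{(xs)}&=-(u_s-Q_1)\Delta,\\
\D_x\LL_{(st)}+\D_s\LL_{(tx)}+\D_t\LL_{(xs)}&=(u_s-Q_1)(u_{xt}-P_2)+(u_{yys}-N)\Delta-(u_{ys}-P_1)\D_y\Delta .
\end{align*}
The other two follow from the exchange $x\leftrightarrow y$, $s\leftrightarrow t$, which sends $\sL$ to $-\sL$.

\subsection{Gauge theories with no multiform}

In view of Theorem \ref{thmA} and the case $p=1$ of Corollary \ref{cor}, one might expect that commutativity on the equations of motion is enough for every Lagrangian. This is false, even for Lagrangians of maximal rank.

\begin{theorem}\label{thmC}
For every $p\geq2$ there are a quadratic Lagrangian $\LL$ with constant coefficients and EL equations of maximal rank, and two autonomous variational symmetries that commute on $\E(\LL)=0$, with the following property. No horizontal $p$-form $\sL$ with leading coefficient $\LL$ satisfies $\delta\sd\sL=0$ on all smooth solutions of \eqref{ELsys}. For $p\geq3$ the symmetries can be taken polynomial, and no such form exists even on a neighbourhood of the zero jet at the origin.
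\end{theorem}

\begin{proof}
Call two of the $x$-variables $y$ and $z$, and let
\begin{equation}\label{gauge}
\LL=\sum_{i=0}^n(\pi_i\phi_{i,y}+\chi_i\phi_{i,z})+vw_y .
\end{equation}
The EL equations are
\[
\phi_{i,y}=\phi_{i,z}=0,\qquad\pi_{i,y}+\chi_{i,z}=0,\qquad v_y=w_y=0 .
\]
They have maximal rank. They are not normal, because $\D_z\phi_{i,y}=\D_y\phi_{i,z}$. For any $f\in\cA$, the gauge transformation with $\pi_0$-component $\D_zf$ and $\chi_0$-component $-\D_yf$ is a variational symmetry.

\emph{A necessary condition.} Suppose that $\sL$ exists. Let $\cJ'\subset\cB$ be the ideal of functions that vanish on all smooth solutions. It is closed under total derivatives. Lemma \ref{lemKoszul} with $V=\cB/\cJ'$ gives a form $\gamma$ of contact degree one with $\delta\sL+\sd\gamma\equiv0$ modulo $\cJ'$. Put
\[
\gamma_*=\sum_{\alpha,i}\frac{\partial\LL}{\partial u^\alpha_{x_i}}\,\delta u^\alpha\wedge\iota_{\partial/\partial x_i}\nu,
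\]
so that $\delta(\LL\nu)+\sd_x\gamma_*\equiv0$. Modulo $\cJ'$, the part of $\gamma$ containing no $\sd t_a$ differs from $\gamma_*$ by a $\sd_x$-closed form. By Lemma \ref{lemKoszul} in the variables $x$, this difference is $\sd_x\beta$ for some $\beta$. After subtracting $\sd\beta$ from $\gamma$, we may assume that the difference vanishes on solutions.

Let $u$ be a smooth family of solutions with parameters $\lambda_j$, and let $\Sigma$ be a $p$-chain in the hyperplane $y=0$. By Stokes' theorem, the 1-form
\begin{equation}
\Gamma=\sum_j\Gamma_j\,d\lambda_j,\qquad\Gamma_j=\int_{\partial\Sigma}\gamma\Big(\frac{\partial u}{\partial\lambda_j}\Big),
\end{equation}
on the parameter space is the differential of $\int_\Sigma\sL$. Hence $\Gamma$ is closed. The contribution to $\Gamma$ of a face of $\partial\Sigma$ depends only on the jets of the family along that face. If $t_1$ and $t_2$ are constant on the face, its contribution to $\Gamma_j$ is
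\begin{equation}\label{face}
\pm\int\Big(\sum_i\pi_i\frac{\partial\phi_i}{\partial\lambda_j}+v\frac{\partial w}{\partial\lambda_j}\Big).
\end{equation}
We now choose flows and solutions for which $\Gamma$ cannot be closed.

\emph{The case $p\geq3$.} First let $p=3$, with variables $(x,y,z)$, and take $n=2$. Define two flows by
\begin{equation}
\begin{gathered}
\phi_{1,t_1}=\phi_{1,x},\qquad\pi_{1,t_1}=\pi_{1,x}-v,\qquad\chi_{1,t_1}=\chi_{1,x},\qquad w_{t_1}=\phi_1,\\
\phi_{2,t_2}=\phi_{2,x},\quad\pi_{2,t_2}=\pi_{2,x},\quad\chi_{2,t_2}=\chi_{2,x},\quad\pi_{0,t_2}=(w\phi_2)_z,\quad\chi_{0,t_2}=-(w\phi_2)_y,
\end{gathered}
\end{equation}
with all other components zero. The first changes $\LL$ by $\D_x(\pi_1\phi_{1,y}+\chi_1\phi_{1,z})$. The second is a translation of $(\phi_2,\pi_2,\chi_2)$ plus a gauge transformation. So both are variational symmetries. Their commutator $F_{12}$ is the gauge transformation with $f=\phi_1\phi_2$, whose components lie in $\cI$.

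Let $G$ be smooth, with $G=0$ on $(-\infty,-1]$ and $G=1$ on $[1,\infty)$, and put $g=G'$. A family of solutions of \eqref{ELsys} is
\begin{gather*}
\phi_0=\lambda_0g(x),\qquad\phi_1=\lambda_1g(x+t_1),\qquad\phi_2=\lambda_2g(x+t_2),\\
w=\lambda_1\big(G(x+t_1)-G(z)\big),\qquad\pi_0=-\lambda_1\lambda_2\,g(z)\,G(x+t_2),
\end{gather*}
with all other fields zero. Let $c$ be the polygonal path in the $(t_1,z)$-plane from $(-2,-1)$ through $(2,-1)$ to $(2,1)$, and let $\Sigma=\{|x|\leq1\}\times\{|t_2|\leq2\}\times c$. The faces of $\partial\Sigma$ fall into four groups.
\begin{itemize}
\item On $x=\pm1$, the jets of the family do not depend on $\lambda_0$.
\item At the two ends of $c$, they do not depend on $\lambda_1$.
\item On $t_2=-2$, and on the face $t_2=2$, $z=-1$, they do not depend on $\lambda_2$.
\item The remaining face is $t_1=t_2=2$. By \eqref{face}, it contributes $\pm\lambda_1\lambda_2\,d\lambda_0$ to $\Gamma$.
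\end{itemize}
Consider the expression $\partial_{\lambda_2}(\partial_{\lambda_1}\Gamma_0-\partial_{\lambda_0}\Gamma_1)$. It vanishes for any 1-form that involves neither $\lambda_j$ nor $d\lambda_j$ for some $j$. So only the last face contributes to it, and it equals $\pm1$. This contradicts $d\Gamma=0$.

For the local statement, replace $G(s)$ by $G(s/\epsilon)$ and $\Sigma$ by $\epsilon\Sigma$ with $\epsilon$ small, and then take the $\lambda_j$ small. All jets used then lie in the given neighbourhood, and Lemma \ref{lemKoszul} applies equally to functions defined there. For $p>3$, call the further variables $x_4,\ldots,x_p$. Multiply $\phi_0$ by $g(x_4)\cdots g(x_p)$ and $\Sigma$ by $[-1,1]^{p-3}$. The new faces belong to the first group.

\emph{The case $p=2$.} Take $n=3$. On $\R^5$, with coordinates $(\phi_0,\ldots,\phi_3,w)$, define $\epsilon=e^{\phi_3}-\phi_1^2-\phi_2^2$. Put
\[
k_\epsilon(r,s)=1+\frac1{\epsilon+r^2+s^2},
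\]
and define a function $\mu$ on $\R^5$ by
\[
w=\int_\mu^{\phi_2}k_\epsilon(\phi_1,s)\,ds,
\]
where $\mu$ lies in the component of $\{s:\epsilon+\phi_1^2+s^2>0\}$ that contains $\phi_2$. The integrand is positive and its integral diverges at both ends of this component. So $\mu$ is well defined and smooth, and $(\phi_0,\phi_1,\phi_2,\epsilon,\mu)$ is a coordinate system on $\R^5$.

Let $X_1$ and $X_2$ be the vector fields $\partial/\partial\phi_1$ and $\partial/\partial\phi_2$ in these new coordinates. They commute, and they project to vector fields on the $\phi$-space $\R^4$. Let $X_a$ act on $(\phi,w,\pi,v)$ by its cotangent lift, and on $\chi$ by the cotangent lift of its projection. This gives two identically commuting flows that leave \eqref{gauge} invariant, and that neither involve nor change $\pi_0$ and $\chi_0$. Let $Q_2$ be the second flow, and let $Q_1$ be the first flow plus the gauge transformation with $f=w$. Then $F_{12}$ is the gauge transformation with $f=-X_2w=-1-e^{-\phi_3}$, whose components lie in $\cI$.

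For $\lambda\in\R$ and $\epsilon>0$, a family of solutions of \eqref{ELsys} is
\begin{gather*}
\phi_0=\lambda,\qquad\phi_1=t_1,\qquad\phi_2=t_2,\qquad\phi_3=\log(\epsilon+t_1^2+t_2^2),\\
w=\int_z^{t_2}k_\epsilon(t_1,s)\,ds,\qquad\pi_0=-\int_{-1}^{t_1}k_\epsilon(r,z)\,dr,
\end{gather*}
with all other fields zero. Let $\partial\Sigma$ be the closed polygon in $(t_1,t_2,z)$-space with successive vertices
\[
(-1,-1,-1),\quad(1,-1,-1),\quad(1,1,-1),\quad(1,1,1),\quad(-1,1,1).
\]
Near four of the edges, neither $(t_1,t_2)$ nor the arguments of $k_\epsilon$ approach $(0,0)$. There the family extends smoothly to $\epsilon=0$, so the contribution of these edges to $d\Gamma$ stays bounded as $\epsilon\to0^+$ with $\lambda$ fixed. The remaining edge is $t_1=t_2=1$. By \eqref{face}, its contribution to $d\Gamma$ is
\[
\pm\Big(\int_{-1}^1\!\int_{-1}^1\frac{dr\,dz}{(\epsilon+r^2+z^2)^2}\Big)\,d\epsilon\wedge d\lambda,
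\]
which is unbounded. This again contradicts $d\Gamma=0$.
\end{proof}

\section{Conclusion}

Identically commuting variational symmetries always give a Lagrangian multiform. For a consistent hierarchy over a normal equation, a multiform is determined up to trivial terms by its leading coefficient, and admissibility is the only condition on that coefficient. In particular, the higher-dimensional description conjectured in \cite{PV} exists whenever one normal member of the hierarchy has a Lagrangian of which the other flows are local variational symmetries. For gauge theories, commutativity on the equations of motion can be insufficient in every dimension $p\geq2$. Our obstruction for $p=2$, unlike that for $p\geq3$, uses that the multiform is defined on the whole jet space.

The converse proved here concerns multiforms whose equations have the shape \eqref{sys}. Hierarchies with non-local flows, such as the KP hierarchy in its usual variables \cite{KP}, are not of this shape, and we have not treated them or discrete systems.

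\appendix

\section{Exactness lemmas}\label{app}

The first lemma is the standard exactness of the rows of the variational bicomplex, with general coefficients.

\begin{lemma}\label{lemKoszul}
Let $V$ be a real vector space with commuting endomorphisms $\D_1,\ldots,\D_n$. Let $W=\bigoplus_{\mu,I}Ve^\mu_I$, where $\mu$ runs over any set and $I$ runs over multi-indices of length $n$, and put
\[
\D_i(ve^\mu_I)=(\D_iv)e^\mu_I+ve^\mu_{Ii}.
\]
Then the complex of $W$-valued forms in $\sd y_1,\ldots,\sd y_n$, with differential $\sum_i\sd y_i\wedge\D_i$, has no cohomology in degrees less than $n$. Moreover, $\sum_\mu v_\mu e^\mu_0\,\sd y_1\wedge\ldots\wedge\sd y_n$ is exact only if all $v_\mu$ are zero.
\end{lemma}

\begin{proof}
Let $W_0=\bigoplus_\mu Ve^\mu_0$. The map $W_0\otimes\R[\xi_1,\ldots,\xi_n]\to W$ given by $w\otimes\xi^I\mapsto\D_Iw$ is bijective, because $\D_I(ve^\mu_0)$ equals $ve^\mu_I$ plus terms of lower order. It turns multiplication by $\xi_i$ into $\D_i$. The complex is therefore $W_0$ tensored with the Koszul complex of $\xi_1,\ldots,\xi_n$. The only cohomology of the latter is in degree $n$, and is represented by the constant polynomials.
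\end{proof}

In the main text, the $e^\mu_I$ are the forms $\theta^\alpha_J$ or $\delta u^\alpha_{JK}$. From now on we assume that \eqref{sys} is consistent. Part (ii) of the next lemma is the two-line theorem \cite{Vin}. We include a proof to show that it needs no assumption other than normality.

\begin{lemma}\label{lemTwo}
Let $\Delta$ be normal. Then
\begin{enumerate}
\item[(i)] $\cI^{(2)}=\cI^2$;
\item[(ii)] $(\bar\Omega,\sd_x)$ has no cohomology in the types $(r,s,k)$ with $s\geq1$ and $r\leq p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$, let $f_1,\ldots,f_N$ be the $\D_J\Delta_\mu$ with $|J|\leq n$, and let $G$ be their Jacobian matrix with respect to the $u^\alpha_J$. By normality, $P=GG^T+(\sum_jf_j^2)\,\mathrm{Id}$ is positive definite everywhere. So $G^TP^{-1}$ is a right inverse of $G$ modulo $\cI$. Consequently, for elements $v_j$ of any module $V$ over $\bar\cA=\cA/\cI$,
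\begin{equation}\label{inj}
\sum_j\frac{\partial f_j}{\partial u^\alpha_J}\,v_j=0\ \text{ for all }\alpha,J\quad\Longrightarrow\quad v_j=0\ \text{ for all }j .
\end{equation}
If $f=\sum_jc_jf_j\in\cI^{(2)}$, then \eqref{inj} with $V=\bar\cA$ gives $c_j\in\cI$. This proves (i).

For (ii), let $M$ be the quotient of $\bigoplus\bar\cA\,\theta^\alpha_J$ by the submodule generated by the $\hd(\D_J\Delta_\mu)$. A form of type $(r,s,k)$ in $\bar\Omega$ is a form in the $\sd x_i$ and $\sd t_a$ with values in $\bigwedge^sM$, where all products are taken over $\bar\cA$. The $\D_{x_i}$ act on these modules by the Leibniz rule. With $V=\bigwedge^{s-1}M$, consider
\[
0\longrightarrow\bigoplus_{\mu,J}Ve^\mu_J\longrightarrow\bigoplus_{\alpha,J}V\theta^\alpha_J\longrightarrow V\otimes M\longrightarrow0,
\]
where the first map is $ve^\mu_J\mapsto v\otimes\hd(\D_J\Delta_\mu)$. This sequence is exact, by \eqref{inj} and right exactness of the tensor product, and its maps commute with the $\D_{x_i}$. By Lemma \ref{lemKoszul}, forms with values in the first two modules have no $\sd_x$-cohomology below degree $p$. By the long exact sequence, forms with values in $V\otimes M$ have none in degrees $r\leq p-2$. Finally, antisymmetrisation divided by $s$ is a right inverse of the wedge product $V\otimes M\to\bigwedge^sM$, and both maps commute with the $\D_{x_i}$. So the complex with values in $\bigwedge^sM$ is a direct summand, and (ii) follows.
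\end{proof}

\begin{lemma}\label{lemDescent}
Suppose that $\Delta$ is normal or that $p=1$, and let $k\geq1$. Let $\kappa\in\bar\Omega$ be a $(p+k-1)$-form of $t$-degree at least $k$ with $\bd\kappa\in\bar\cC^2$. Then $\kappa=\bd\eta+\rho$, where $\rho\in\bar\cC^2$ and $\eta$ has $t$-degree at least $k-1$.
\end{lemma}

\begin{proof}
The form $\bd\kappa$ has degree $p+k$, so every type $(r,s,k')$ that occurs in it has $s\geq2$, $k'\geq k$ and $r\leq p-2$. If $p=1$ there are no such types, so $\bd\kappa=0$. Otherwise, consider the part of $\bd\kappa$ with the largest $r$. It is $\sd_x$-closed, because $\hd$ and $\nabla$ preserve $r$. By Lemma \ref{lemTwo} it is zero if $r=0$, and otherwise equals $\sd_x\rho'$ with $\rho'\in\bar\cC^2$ of $t$-degree at least $k$. Replacing $\kappa$ by $\kappa-\rho'$ preserves the hypotheses and lowers the largest $r$. After finitely many steps we may therefore assume that $\bd\kappa=0$.

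Lift $\kappa$ to a form of $t$-degree at least $k$ in $\Omega$. In the coordinates $(x,t,u^\alpha_J)$, let $m_\tau$ be the scaling $t\mapsto\tau t$, and let $T=\sum_at_a\,\partial/\partial t_a$. The usual homotopy operator $H=\int_0^1\tau^{-1}m_\tau^*\,\iota_T\,d\tau$ satisfies $\bd H+H\bd=1-m_0^*$. As $k\geq1$, we have $m_0^*\kappa=0$, so
\[
\kappa=\bd H\kappa+H\bd\kappa .
\]
The kernel of $\Omega\to\bar\Omega$ is generated by the $\D_J\Delta_\mu$ and the $\bd\D_J\Delta_\mu$. These are fixed by $m_\tau^*$ and annihilated by $\iota_T$, so $H$ preserves the kernel. Hence $\kappa=\bd\eta$ in $\bar\Omega$, with $\eta=H\kappa$. The forms of $t$-degree at least $k$ make up the $k$th power of the ideal generated by the $\sd t_a$, so $\eta$ has $t$-degree at least $k-1$.
\end{proof}

\end{document}
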